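# Failure of monotonicity for minimal hypersurfaces in the second Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that minimal hypersurfaces of the sub-Riemannian Heisenberg group $\mathbb H^2$ satisfy no monotonicity formula for the horizontal area, not even up to a multiplicative constant. We construct smooth embedded minimal hypersurfaces, without characteristic points, whose area in the unit ball is uniformly bounded and whose area ratio in a smaller concentric ball is arbitrarily large. We also show that a limit of minimal hypersurfaces with locally bounded area need not be stationary. The examples are obtained by gluing unbalanced Scherk-type towers along planar nets.

## 1. Introduction

### 1.1. Framework

The area ratio of a Euclidean minimal submanifold is a nondecreasing function of the radius. In particular, an area bound at one scale gives area bounds at all smaller scales. This fact underlies Allard's theory of stationary varifolds [A72].

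In the Heisenberg group $\mathbb H^n$, the natural area of a hypersurface $\Sigma$ is the *horizontal area* $\sigma$, which is homogeneous of degree $2n+1$ [FSS01]. The corresponding *area ratio* is
$$\Theta(\Sigma,p,r)=\frac{\sigma(\Sigma\cap B_r(p))}{r^{2n+1}}.$$
Whether minimal hypersurfaces obey a monotonicity formula for $\Theta$, or for a comparable quantity, is a long-standing question; see [DGN10, M14].

Danielli, Garofalo and Nhieu [DGN10] proved monotonicity for graphical strips in $\mathbb H^1$, with centers on the vertical axis. Montefalcone [Mf10] obtained formulas for general hypersurfaces, with additional terms involving the vertical component of the normal. In higher codimension, Rivière [R24] found an almost monotonicity formula for Legendrian surfaces in $\mathbb H^2$ that are stationary under contact deformations. For perimeter minimizers, $\Theta$ is bounded by a comparison argument. For general minimal hypersurfaces, to our knowledge, it was not known whether $\Theta$ at one scale controls $\Theta$ at smaller scales.

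### 1.2. Main results

We show that in $\mathbb H^2$ there is no such control. Balls refer to any fixed left-invariant homogeneous distance; see Section 2 for the notation.

**Theorem 1.1** (Failure of monotonicity). *There exists $\Lambda>0$ with the following property. For every $K>0$ there are $r\in(0,1)$ and a smooth non-characteristic minimal hypersurface $\Sigma\ni0$, properly embedded in a neighborhood of $\bar B_1\subset\mathbb H^2$, such that*
$$\Theta(\Sigma,0,1)\le\Lambda\qquad\text{and}\qquad\Theta(\Sigma,0,r)\ge K.$$

Thus no quantity lying between $c\,\Theta(\Sigma,p,cr)$ and $C\,\Theta(\Sigma,p,Cr)$ can be monotone on minimal hypersurfaces, even up to multiplicative and additive constants. Changing the distance, or inserting bounded weights, does not help.

Allard's compactness theorem also fails.

**Theorem 1.2** (Non-stationary limits). *There is a smooth, properly embedded, non-characteristic minimal hypersurface $\Sigma\subset\mathbb H^2$ whose dilations $\delta_\lambda\Sigma$ converge as $\lambda\to0$, together with their area measures, to a union of four vertical half-hyperplanes that is not stationary for $\sigma$.*

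Both results rest on one observation. The four wings of a Euclidean Scherk tower are balanced, because translations are symmetries. In $\mathbb H^2$ there are towers whose necks are periodic in the vertical variable, and horizontal translations do not preserve the symmetry class of such towers. Their wings can then be slightly unbalanced (Proposition 3.2).

We show that every planar net whose vertices have small imbalances of this kind is the profile of a limit of minimal hypersurfaces (Theorem 4.2). A fixed number of lines can then hold arbitrarily many closed polygons in place.

Gluing Scherk towers along intersecting planes goes back to Traizet [T96] and Kapouleas [K97], and the description of their Jacobi fields to Montiel and Ros [MR91]. In our setting the equation is only subelliptic, and the usual fixed point argument loses derivatives. We use instead the elliptic regularization method of Kohn and Nirenberg [KN67]. Its estimates hold because every horizontal hyperplane of $\mathbb H^2$ generates the center. This property is exploited in [CCM10], and it defines the *plentiful* groups of [PSV23].

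Our results concern $\mathbb H^2$, and we make no claim for $n\ne2$. They do not exclude monotone quantities that depend on the vertical component of the normal in an unbounded way.

### 1.3. Organization of the paper

Section 2 contains the notation and some standard facts. In Section 3 we construct the towers, and in Section 4 we glue them. The main results are proved in Section 5.

## 2. Preliminaries

### 2.1. The group

We realize $\mathbb H^2$ as $\mathbb R^2\times\mathbb R^2\times\mathbb R$ with the product
$$(x,y,t)\star(x',y',t')=(x+x',\,y+y',\,t+t'+x\cdot y').$$
The left-invariant fields are $X_j=\partial_{x_j}$, $Y_j=\partial_{y_j}+x_j\partial_t$ and $T=\partial_t=[X_j,Y_j]$, for $j=1,2$. We declare them orthonormal, and the $X_j,Y_j$ span the horizontal distribution.

The dilations are $\delta_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$. The maps $(x,y,t)\mapsto(Ox,Oy,t)$, with $O\in O(2)$, and
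$$\iota(x,y,t)=(x,-y,-t)$$
are isometric automorphisms. Letting $\mathrm{Box}_r=\{|x|<r,\ |y|<r,\ |t|<r^2\}$, there is $c_0>0$ such that $\mathrm{Box}_{c_0r}\subset B_r\subset\mathrm{Box}_{r/c_0}$ for all $r>0$.

### 2.2. Horizontal area and normal graphs

Let $M$ be a smooth hypersurface with Euclidean unit normal $N=(N_x,N_y,N_t)$. We set
$$N_H=(N_x,\ N_y+N_t\,x),\qquad d\sigma=|N_H|\,d\mathscr H^4 .$$
We say that $M$ is *non-characteristic* if $N_H\ne0$, and then let $\nu=N_H/|N_H|$. It is *minimal* if $\sigma$ is stationary under compactly supported variations, that is, if its horizontal mean curvature vanishes.

We give $M$ the induced Riemannian metric, with connection $\nabla$. We write $HM$ for the bundle of horizontal tangent vectors, and $\nabla_Hw$ for the projection of $\nabla w$ onto $HM$. Divergences and adjoints are taken with respect to $\sigma$.

The *graph* of a small function $v$ on $M$ is $\{p\star\exp(v(p)\nu(p)):p\in M\}$. Its area is $\int_M\mathcal F(p,v,dv)\,d\sigma$. The cofactor of the parametrization is affine in $dv$, so
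$$\mathcal F(p,v,\xi)=|A_0(p,v)+A(p,v)\xi|,\qquad \mathcal F(p,0,\xi)=\big(1+\big|\xi|_{HM}\big|^2\big)^{1/2},$$
with $A_0$ and $A$ smooth and $\mathbb R^4$-valued. Consequently,
$$\mathcal F_{\xi\xi}=\sum_{\alpha=1}^4Z_\alpha\otimes Z_\alpha, \tag{2.1}$$
where the vector fields $Z_\alpha$ depend smoothly on $(p,v,dv)$. Explicitly, they are the columns of $\mathcal F^{-1/2}A^T\Pi$, where $\Pi$ projects onto $(A_0+A\xi)^\perp$.

For $v=0$, the $Z_\alpha$ are, up to sign, the projections of $X_1,X_2,Y_1,Y_2$ onto $HM$. Each fiber of $HM$ contains a complex line, so the $T$-components of the brackets $[Z_\alpha,Z_\beta]$ have squares summing to $2$. Hence
$$|\xi|^2\le C\sum_\alpha\xi(Z_\alpha)^2+C\sum_{\alpha,\beta}\xi([Z_\alpha,Z_\beta])^2 \tag{2.2}$$
for all covectors $\xi$. This inequality persists when $v$ is small in $C^2$.

The graph of $v$ is minimal if and only if $\mathcal H(v)=-\operatorname{div}\mathcal F_\xi+\mathcal F_v$ vanishes. The linearization of $\mathcal H$ at $0$ has the form
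$$\mathcal Jw=-\operatorname{div}\nabla_Hw-qw .$$
The functions $\mathcal H(0)$ and $q$ are left-invariant smooth expressions in a finite jet of $M$. Both vanish when $M=\ell\times\mathbb R^3$ for a line $\ell$ in the $x$-plane, since in that case $\mathcal F=1+O(|\xi|^2)$.

### 2.3. Invariant hypersurfaces

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. To a surface $S\subset\mathbb R^2\times\mathbb T$ we associate the hypersurface $\hat S=\{(x,y,t):(x,t)\in S\}$. It is minimal if and only if $S$ is critical for
$$\mathcal A(S)=\int_S\big(|N_x|^2+|x|^2N_t^2\big)^{1/2}\,d\mathscr H^2 .$$
This functional is elliptic where $x\ne0$.

A *Jacobi field* of $S$ is a function $w$ on $S$ with $\mathcal Jw=0$ on $\hat S$. Equivalently, it is a normal variation in the kernel of the second variation of $\mathcal A$. It has *finite energy* if $\int_S|\nabla_Hw|^2\,d\mathcal A<\infty$. Surfaces and functions are called *even* if they are invariant under $t\mapsto-t$.

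### 2.4. Scherk towers

We write $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $e(\vartheta)^\perp=e(\vartheta+\pi/2)$. The *imbalance* of a quadruple of angles $\theta=(\theta_1,\dots,\theta_4)$ is
$$F(\theta)=\sum_{i=1}^4e(\theta_i).$$
A *cross* is a quadruple with $\theta_1<\theta_2<\theta_3=\theta_1+\pi$ and $\theta_4=\theta_2+\pi$. Near a cross we have
$$dF=(d\theta_1-d\theta_3)\,e(\theta_1)^\perp+(d\theta_2-d\theta_4)\,e(\theta_2)^\perp\quad\text{at the cross},$$
so $F$ and $\omega=(\theta_1+\theta_3,\theta_2+\theta_4)$ are local coordinates there.

To each cross $\theta^0$ corresponds an even, embedded, Euclidean minimal surface $S_0\subset\mathbb R^2\times\mathbb T$. Up to a rotation, it is Scherk's tower
$$\cos^2\varphi\,\cosh\frac{x_1}{\cos\varphi}-\sin^2\varphi\,\cosh\frac{x_2}{\sin\varphi}=\cos t .$$
Outside a compact set it consists of four graphs
$$x=s\,e(\theta_i^0)+\big(b_i^0+h_i^0(s,t)\big)e(\theta_i^0)^\perp,\qquad s>s_0,$$
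and all derivatives of $h_i^0$ are $O(e^{-s})$. We need two facts about the Euclidean Jacobi operator $\mathcal J_0$ of $S_0$.

**(S1)** The bounded even solutions of $\mathcal J_0w=0$ are the functions $a\cdot N_x$, $a\in\mathbb R^2$. Indeed, the Gauss map is a conformal bijection onto a sphere with four punctures, and it turns the equation into $\Delta_{\mathbb S^2}w+2w=0$; see [MR91].

**(S2)** Let $\mathcal X_\mu=e^{-\mu s}C^{2,1/2}(S_0)$ and $\mathcal Y_\mu=e^{-\mu s}C^{0,1/2}(S_0)$, both restricted to even functions. For $0<\mu<1$, the operator $\mathcal J_0\colon\mathcal X_\mu\to\mathcal Y_\mu$ is Fredholm of index $-4$. This is the index formula for self-adjoint operators on cylindrical ends [LM85, MP78], since each of the four ends has a double indicial root at $0$. By (S1), the operator is injective.

## 3. Unbalanced towers

**Definition 3.1** (Admissible directions). A quadruple $\theta$ is *admissible* if there is a family of surfaces $S_{\theta'}\subset(\mathbb R^2\setminus\{0\})\times\mathbb T$, defined for $\theta'$ near $\theta$ and continuous in $C^\infty_{\rm loc}$, with the following properties.

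1. Each $S_{\theta'}$ is even, critical for $\mathcal A$, and properly embedded in $\mathbb R^2\times\mathbb T$.
2. Outside a compact set, $S_{\theta'}$ consists of four graphs
$$x=r\,e(\theta'_i)+\big(\beta_i(\theta')+h_i(r,t)\big)e(\theta_i')^\perp,\qquad r>r_0 .$$
Here $\beta_i$ is of class $C^1$, and every derivative of $h_i$ is $O(e^{-r})$, uniformly in $\theta'$.
3. $S_{\theta'}$ has no nonzero even Jacobi field of finite energy.

Admissibility is an open condition, and it is invariant under rotations.

**Proposition 3.2** (Existence of towers). *Let $\theta^0$ be a cross and let $\gamma\in(0,1)$. Every $\theta$ sufficiently close to $\theta^0$ such that*
$$|F(\theta)\cdot e(\theta_i^0)^\perp|>\gamma\,|F(\theta)|\qquad\text{for } i=1,2 \tag{3.1}$$
*is admissible.*

*Proof.* We divide the proof into four steps.

*Step 1: rescaling.* For $\zeta\in\mathbb R^2$, let
$$\mathcal A_\zeta(S)=\int_S\big(|N_x|^2+\rho^2N_t^2\big)^{1/2}d\mathscr H^2,\qquad \rho^2=1+2\zeta\cdot x+|\zeta|^2|x|^2 .$$
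Then $\mathcal A_0$ is the Euclidean area. For $\zeta\ne0$, the change of variables
$$x\mapsto|\zeta|^{1/2}\big(x+\zeta/|\zeta|^2\big) \tag{3.2}$$
turns $\mathcal A_\zeta$ into a constant multiple of $\mathcal A$. We take $\zeta$ small in the set
$$\mathcal C=\big\{\zeta:|\zeta\cdot e(\theta_i^0)^\perp|\ge\tfrac\gamma2|\zeta|\ \text{ for } i=1,2\big\},$$
which is a union of convex cones.

Let $(\theta,b)$ be close to $(\theta^0,b^0)$, and write $e_i=e(\theta_i)$. Let $\varrho_i(r)$ be the value of $\rho$ at $re_i+b_ie_i^\perp$. Since $\zeta\in\mathcal C$, the zero of $\rho$ is at distance at least $\gamma/(4|\zeta|)$ from this line. Hence $\varrho_i$ is comparable to $1+|\zeta|r$ for $r\ge0$. We introduce
$$s=\int_0^r\varrho_i,\qquad g_i=\varrho_i'/\varrho_i^2 .$$

For a graph $x=re_i+(b_i+h)e_i^\perp$, the integrand of $\mathcal A_\zeta$ is $(1+h_r^2+\rho^2h_t^2)^{1/2}$. The linear part of its Euler–Lagrange equation is $h_{rr}+\varrho_i^2h_{tt}$. After division by $\varrho_i^2$, the equation reads
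$$h_{ss}+h_{tt}+g_ih_s+\mathcal R_i(h)=0. \tag{3.3}$$
Here $\mathcal R_i$ is at least quadratic in $(h,Dh,D^2h)$. Its coefficients, and their derivatives in the parameters, grow at most polynomially in $s$.

By scaling, $g_i=|\zeta|\,G(|\zeta|s)$. The function $G$ depends smoothly on $(\zeta/|\zeta|,\theta_i,|\zeta|b_i)$, and $G^{(j)}(u)=O((1+u)^{-1-j})$, with the same bounds for its derivatives in these parameters. Therefore, in the $C^1$ norm in $s$, the function $g_i$ and its $(\theta,b)$-derivatives are $O(|\zeta|)$, and its $\zeta$-derivative is bounded.

*Step 2: perturbation of $S_0$.* For a small $v\in\mathcal X_{3/4}$, we deform $S_0$ as follows. The $i$-th end becomes the graph just described, with $h=h_i^0(s,t)+v(s,t)$. The compact part becomes the graph of $v$ along a fixed transversal vector field. The two parametrizations are interpolated by a fixed cut-off, preserving evenness.

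Let $\mathcal M(\zeta,\theta,b,v)\in\mathcal Y_{3/4}$ be the Euler–Lagrange operator of $\mathcal A_\zeta$ on this surface, normalized as in (3.3) on the ends. We fix $b_1=b_1^0$ and $b_2=b_2^0$. We regard $(\zeta,\omega)$ as parameters and $(v,b_3,b_4,F)$ as unknowns.

Exponential decay absorbs the polynomial growth in $\mathcal R_i$. By Step 1, $\mathcal M$ is therefore uniformly Lipschitz in the parameters, and is $C^1$ for $\zeta\ne0$. Its differential in the unknowns is norm-continuous at the base point $(0,\theta^0,b^0,0)$.

We claim that this differential is invertible at the base point. By (S2) it has index $0$, so it suffices to prove injectivity. An element of its kernel gives an even solution of $\mathcal J_0w=0$ with
$$w=\pm(\dot b_i+\dot\theta_is)+O(e^{-3s/4})$$
on the $i$-th end. On that end, $a\cdot N_x$ tends to $\pm a\cdot e_i^\perp$, with the same sign. Green's formula for $w$ and $a\cdot N_x$ gives $\sum_i\dot\theta_ie_i^\perp=0$, that is, $\dot F=0$. Since $\dot\omega=0$, we get $\dot\theta=0$. By (S1), $w=a\cdot N_x$ for some $a$, and $\dot b_1=\dot b_2=0$ forces $a=0$. The claim follows.

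The contraction principle now gives a solution of $\mathcal M=0$ for all small $\zeta\in\mathcal C$ and all $\omega$ near $\omega^0$. It is uniformly Lipschitz in $(\zeta,\omega)$ on each cone, and $C^1$ for $\zeta\ne0$. The resulting surface $S$ is embedded and avoids $\{\rho=0\}$. It is smooth by elliptic regularity.

*Step 3: the imbalance.* We test the first variation of $\mathcal A_\zeta$ on $S$ with a constant field $a\in\mathbb R^2$, cut off far away. The $i$-th end contributes $-2\pi\,a\cdot e_i$, and we obtain
$$2\pi F=\int_S\frac{(\zeta+|\zeta|^2x)\,N_t^2}{(|N_x|^2+\rho^2N_t^2)^{1/2}}\,d\mathscr H^2 .$$
Thus $F=P\zeta+|\zeta|^2P'$, where the scalar $P$ and the vector $P'$ are Lipschitz functions of $(\zeta,\omega)$. At the base point, $P$ equals
$$P_0=\frac1{2\pi}\int_{S_0}N_t^2\,d\mathscr H^2>0 .$$

Let $\theta$ be close to $\theta^0$ and satisfy (3.1). The disc $\{|\zeta-F(\theta)/P_0|\le\gamma|F(\theta)|/(4P_0)\}$ lies in $\mathcal C\setminus\{0\}$. The map
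$$\zeta\mapsto\big(F(\theta)-|\zeta|^2P'\big)/P$$
is a contraction of this disc, and its fixed point gives a surface with directions $\theta$.

Moreover, $\partial F/\partial\zeta=P_0I+O(|\zeta|+|\omega-\omega^0|)$ is invertible. Hence the surfaces form a $C^1$ family parametrized by the directions. Applying (3.2), we obtain the family $S_\theta$. Since $s$ grows quadratically in $r$, properties (1) and (2) hold.

*Step 4: Jacobi fields.* Let $w$ be an even Jacobi field of finite energy. On each end, write it as a variation $\dot h$ of the graph function. Linearizing (3.3), we find
$$\dot h_{ss}+\dot h_{tt}+g_i\dot h_s=O(e^{-2s/3})\big(|\dot h|+|D\dot h|+|D^2\dot h|\big).$$
By finiteness of the energy and local elliptic estimates, $\dot h$ and its derivatives grow at most polynomially. Since $g_i$ is small, a Fourier expansion in $t$ gives
$$\dot h=c_i+c_i'r+O(e^{-3s/5}).$$
Finiteness of the energy forces $c_i'=0$.

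Differentiating $S_\theta$ with respect to $\theta_j$ produces a Jacobi field with slope $\delta_{ij}$ on the $i$-th end. Green's formula for this field and $w$ gives $c_j=0$, for every $j$. So $w$ corresponds to an element of $\mathcal X_{1/2}$ in the kernel of $D_v\mathcal M$. Up to a nonvanishing factor, this operator is a small perturbation of $\mathcal J_0\colon\mathcal X_{1/2}\to\mathcal Y_{1/2}$, which is injective with closed range. Hence $w=0$, and (3) holds. ∎

## 4. Gluing along nets

**Definition 4.1** (Net). A *net* $\mathcal N\subset\mathbb R^2$ is a finite union of closed segments and half-lines, called *edges*, which meet only at their endpoints, called *vertices*. We require that exactly four edges leave each vertex, and that their directions form an admissible quadruple.

**Theorem 4.2** (Realization of nets). *Let $\mathcal N$ be a net with vertices in $\mathbb Q^2$, and let $R>0$. There are smooth, properly embedded, non-characteristic hypersurfaces $\Sigma_j\subset\mathbb H^2$, minimal in $\{|x|<R\}$, such that*
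$$\sigma\llcorner\Sigma_j\ \overset{*}{\rightharpoonup}\ (\mathscr H^1\llcorner\mathcal N)\otimes\mathscr L^3 .$$

After a dilation, we may assume that the vertices lie in $\mathbb Z^2\cap\{|x|<R\}$. In this section, $L$ is a large integer and constants do not depend on $L$.

### 4.1. The approximate solution

At each vertex $a$, with a quadruple $\theta_a$ still to be chosen, we place the minimal hypersurface
$$(La,0,0)\star\hat S_{\theta_a}=\big\{(x,y,t):(x-La,\ t-La\cdot y)\in S_{\theta_a}\big\}.$$
It is invariant under $\iota$ and under left translations by
$$\Gamma_L=\big\{(0,b,c):b\in\tfrac{2\pi}L\mathbb Z^2,\ c\in2\pi\mathbb Z\big\}.$$

Half-lines keep their directions. To each segment $[a,a']$ we assign an unknown angle $\vartheta$ at $a$, and the angle $\vartheta+\pi$ at $a'$. The two corresponding asymptotic lines coincide if and only if
$$(a'-a)\cdot e(\vartheta)^\perp=\big(\beta(\theta_a)+\beta'(\theta_{a'})\big)/L,$$
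where $\beta$ and $\beta'$ are the offsets of the two ends. For $1/L=0$, this system is solved by the directions of $\mathcal N$, and its Jacobian is diagonal and invertible. By the implicit function theorem, it has a solution for all large $L$, within $O(1/L)$ of those directions.

We now cut off each function $h_i$ between $r=L/8$ and $r=L/4$, and join matching ends. This gives a properly embedded hypersurface $M_L$. It is invariant under $\Gamma_L$ and $\iota$, and these maps preserve its two sides.

We call *wing* the part of $M_L$ corresponding to a half-line or to half of a segment. A wing has coordinates $(r,y,t)$, where $r>r_0$ is measured from its tower. The *core* of a tower consists of the part outside the wings, together with the portions $r\le r_0+1$ of the wings.

Left-invariant derivatives of $h_i(r,t-La\cdot y)$ produce only powers of $r$. Hence, on a wing, $M_L$ is $O(e^{-r/2})$-close to a vertical hyperplane in every $C^k$ norm, after a left translation. It follows that the $M_L$ have uniformly bounded geometry and uniform tubular neighborhoods, and are uniformly non-characteristic. In particular, (2.2) is uniform, and
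$$|q|\le Ce^{-r/2}\quad\text{on the wings}. \tag{4.1}$$

From now on, all functions are invariant under $\Gamma_L$ and $\iota$. We use the normalization
$$\int w:=L^2\int_{M_L/\Gamma_L}w\,d\sigma,\qquad\|w\|_k^2=\sum_{j\le k}\int|\nabla^jw|^2 ,$$
and let $H^k$ be the corresponding spaces, with $H^\infty=\bigcap_kH^k$. A unit ball of $M_L$ contains at most $CL^2$ points of any $\Gamma_L$-orbit. Therefore
$$\|w\|_{C^k}\le C_k\|w\|_{k+3}. \tag{4.2}$$

Let $\chi=\chi_0(|x|/L)$, where $\chi_0$ is smooth, takes values in $[0,1]$, vanishes on $[0,R+1]$ and equals $1$ on $[R+2,\infty)$. We set
$$\mathcal E(v)=\mathcal H(v)+\chi v,\qquad\mathcal L=D\mathcal E(0)=\mathcal J+\chi,\qquad f=\mathcal E(0).$$
The function $f$ is supported in the cut-off regions, so
$$\|f\|_k\le C_ke^{-L/20}. \tag{4.3}$$

### 4.2. The linearized operator

**Lemma 4.3** (Linear estimate). *For $L$ large, every $w\in H^2$ satisfies $\|w\|_0\le CL^2\|\mathcal Lw\|_0$.*

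*Proof.* Let $\kappa$ be the indicator function of the cores, and set
$$\|w\|_E^2=\int|\nabla_Hw|^2+(\kappa+\chi)w^2 .$$
On a wing, $\partial_r$ is horizontal, tangent and of bounded length, and the density of $\sigma$ is comparable to $1$. Integrating along $\partial_r$ from the core, we see that the normalized integral of $w^2$ over the slice at $r$ is at most $C(1+r)\|w\|_E^2$. Since $\chi=1$ for $r\ge CL$, this and (4.1) give
$$\|w\|_0\le CL\|w\|_E,\qquad\int_{\{r\ge r_1\}}|q|w^2\le Ce^{-r_1/4}\|w\|_E^2 . \tag{4.4}$$
So it suffices to prove that $\|w\|_E\le CL\|\mathcal Lw\|_0$.

If this fails, there are $L\to\infty$ and $w_L$ with $\|w_L\|_E=1$ and $L\|\mathcal Lw_L\|_0\to0$. By (4.4),
$$\Big|\int\phi\,\mathcal Lw_L\Big|\le o(1)\,\|\phi\|_E\qquad\text{for all }\phi. \tag{4.5}$$

Fix a vertex $a$ and translate by $(-La,0,0)$, which preserves $\Gamma_L$. The hypersurfaces $M_L$ then converge locally smoothly to a tower $\hat S$. By our normalization, $w_L$ and $\nabla_Hw_L$ are bounded in $L^2_{\rm loc}$. By (2.2), Hörmander's subelliptic estimate [H67] bounds $w_L$ in a local Sobolev space of positive order. The bound is uniform because the vector fields converge smoothly. Hence a subsequence converges in $L^2_{\rm loc}$ to a function $w$.

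The periods in $y$ tend to zero, so $w$ is independent of $y$. It is also even and $2\pi$-periodic in $t$, and it has finite energy. Testing (4.5) with functions independent of $y$ and compactly supported in $x$, we see that $w$ is a Jacobi field of $S$. By Definition 3.1(3), $w=0$.

This holds at every vertex. Together with (4.4), it yields $\int(|q|+\kappa)w_L^2\to0$. By (4.5),
$$1=\|w_L\|_E^2=\int w_L\,\mathcal Lw_L+\int(q+\kappa)w_L^2\to0,$$
a contradiction. ∎

### 4.3. Estimates without loss of derivatives

We let $\Delta=\operatorname{div}\nabla$.

**Lemma 4.4** (Higher-order estimates). *There is $\eta_0>0$ such that the following holds for all $\varepsilon\in[0,1]$ and all $v\in H^\infty$ with $\|v\|_{C^3}\le\eta_0$.*

*(i) If $k\ge3$ and $\mathcal E(v)-\mathcal E(0)-\varepsilon\Delta v=g$, then*
$$\|v\|_k\le C(\|v\|_0+\|g\|_k),$$
*where $C$ depends only on $k$ and on a bound for $\|v\|_{C^{\lfloor k/2\rfloor+2}}$.*

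*(ii) If $\|v\|_{C^8}\le1$, $w\in H^\infty$ and $D\mathcal E(v)w-\varepsilon\Delta w=0$, then $\|w\|_2\le C\|w\|_0$.*

*Proof.* Let $Z_\alpha$ be the fields in (2.1), evaluated along $v$. They are bounded in $C^2$, and they satisfy (2.2) if $\eta_0$ is small.

*Step 1: interpolation.* For a tensor field $u\in H^\infty$, set
$$\mathcal D(u)=\|\nabla u\|_0+\sum_\alpha\|\nabla_{Z_\alpha}\nabla u\|_0 .$$
Integration by parts gives $\|\nabla_{Z_\alpha}u\|_0^2\le C\|u\|_0\,\mathcal D(u)$. For $W=[Z_\alpha,Z_\beta]$ we have
$$\nabla_Wu=\nabla_{Z_\alpha}\nabla_{Z_\beta}u-\nabla_{Z_\beta}\nabla_{Z_\alpha}u+O(|u|).$$
Pairing this with $\nabla_Wu$ and integrating the outer derivatives by parts, we obtain
$$\|\nabla_Wu\|_0^2\le C\big(\|\nabla_{Z_\alpha}u\|_0+\|\nabla_{Z_\beta}u\|_0+\|u\|_0\big)\mathcal D(u).$$
By (2.2) and Young's inequality, for every $\eta>0$,
$$\|\nabla u\|_0\le\eta\,\mathcal D(u)+C_\eta\|u\|_0 . \tag{4.6}$$

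*Step 2: energy estimate.* Let $U=\nabla^kv$. The operator $\mathcal E$ is quasilinear, with principal part $-\sum_\alpha Z_\alpha^iZ_\alpha^j\nabla_i\nabla_jv$. Differentiating $k$ times, we get
$$\nabla^k\big(\mathcal E(v)-\mathcal E(0)\big)=\sum_\alpha\nabla_{Z_\alpha}^*\nabla_{Z_\alpha}U+\nabla_bU+\mathcal R, \tag{4.7}$$
where $b$ is a vector field bounded in $C^1$, and
$$|\mathcal R|\le C\sum_\alpha|\nabla_{Z_\alpha}U|+C\sum_{j\le k}|\nabla^jv| .$$

To check this, note that derivatives of order $k+1$ arise in two ways. Those coming from the dependence of $\mathcal E$ on $\nabla v$ contribute to $\nabla_bU$. The others arise when exactly one derivative falls on the principal coefficients. Up to curvature terms of lower order, they have the form
$$(\nabla Z_\alpha^j)\,Z_\alpha^i\,\nabla_i\nabla_j\nabla^{k-1}v,$$
so they are bounded by $C|\nabla_{Z_\alpha}U|$. Every remaining term vanishes for $v=0$, involves derivatives of order at most $k$, and has at most one factor of order greater than $\lfloor k/2\rfloor+2$.

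We pair (4.7) with $U$. We have
$$\int\langle\nabla_bU,U\rangle=-\frac12\int|U|^2\operatorname{div}b,\qquad-\int\langle\nabla^k\Delta v,U\rangle\ge-C\|v\|_k^2 .$$
It follows that
$$\sum_\alpha\|\nabla_{Z_\alpha}U\|_0^2\le C\big(\|v\|_k^2+\|g\|_k^2\big).$$
Applying (4.6) to $u=\nabla^{k-1}v$, with $\eta$ small, gives $\|v\|_k\le C(\|v\|_{k-1}+\|g\|_k)$. The usual interpolation inequality then proves (i).

The operator $D\mathcal E(v)$ has the same principal part and coefficients bounded in $C^6$. The same argument, applied to $U=\nabla^2w$, proves (ii). ∎

### 4.4. Proof of Theorem 4.2

*Step 1: the regularized equation.* Fix $L$ large and $0<\varepsilon\le L^{-3}$. Let $I$ be the set of $\lambda\in[0,1]$ for which there is $v\in H^\infty$ such that
$$\mathcal E(v)-\varepsilon\Delta v=(1-\lambda)f,\qquad\|v\|_{12}\le L^{-3}. \tag{4.8}$$
Taking $v=0$, we see that $0\in I$. By (4.2), every solution of (4.8) satisfies $\|v\|_{C^9}\le CL^{-3}$.

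We have $\|\mathcal E(v)-f-\mathcal Lv\|_0\le C\|v\|_{C^2}\|v\|_2$. Lemma 4.3 and Lemma 4.4(i) therefore give
$$\|v\|_{12}\le C\big(\|v\|_0+\|f\|_{12}\big)\le CL^2\|f\|_{12}+CL^{-1}\|v\|_2 .$$
By (4.3), for $L$ large,
$$\|v\|_{12}\le CL^2e^{-L/20}\le\tfrac12L^{-3}. \tag{4.9}$$
For $k\ge13$, the $H^{k-1}$ norm controls the $C^{\lfloor k/2\rfloor+2}$ norm. So Lemma 4.4(i) bounds $v$ inductively in every $H^k$, independently of $\lambda$ and $\varepsilon$. In particular, $I$ is closed.

To see that $I$ is open, consider $D\mathcal E(v)-\varepsilon\Delta\colon H^{14}\to H^{12}$. This operator is self-adjoint, uniformly elliptic and in divergence form. Its potential is at least $1/2$ outside a compact subset of $M_L/\Gamma_L$. Hence it is Fredholm of index $0$.

If $w$ lies in its kernel, then $w\in H^\infty$. By Lemma 4.3 and Lemma 4.4(ii),
$$\|w\|_0\le CL^2\big\|(\mathcal L-D\mathcal E(v)+\varepsilon\Delta)w\big\|_0\le CL^{-1}\|w\|_2\le CL^{-1}\|w\|_0 ,$$
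so $w=0$. The implicit function theorem, elliptic regularity and (4.9) show that $I$ is open. Thus $1\in I$.

*Step 2: conclusion.* Letting $\varepsilon\to0$, we obtain a smooth solution $v$ of $\mathcal E(v)=0$ with $\|v\|_{C^9}\le CL^{-3}$. Its graph is properly embedded and non-characteristic, and it is minimal in $\{|x|<RL\}$. Let $\Sigma_L$ be the image of this graph under $\delta_{1/L}$.

The measure $\sigma\llcorner\Sigma_L$ is periodic in $(y,t)$, with periods tending to $0$. Before the dilation, each core has bounded area per unit $(y,t)$-volume. On the wings, the density of $\sigma$ in the coordinates $(r,y,t)$ is $1+O(e^{-r/2})+O(L^{-3})$. The dilation multiplies area by $L^{-5}$ and $(y,t)$-volume by $L^{-4}$. Hence $\sigma\llcorner\Sigma_L$ converges to $(\mathscr H^1\llcorner\mathcal N)\otimes\mathscr L^3$. ∎

## 5. Proof of the main results

### 5.1. Long nets with few half-lines

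**Lemma 5.1.** *There is $m\in\mathbb N$ with the following property. For every integer $K\ge4$ there is a net $\mathcal N$ with exactly $2m$ half-lines, with vertices in $\mathbb Q^2\cap\{|x|<3\}$, and such that $\mathscr H^1(\mathcal N\cap\{|x|<3\})\ge K$.*

*Proof.* Let $\eta=\pi/m$. For $k=1,\dots,K$ and $j\in\mathbb Z/2m\mathbb Z$, set
$$r_k=1+\frac kK,\qquad a_{k,j}=r_k\,e\Big(j\eta+(-1)^k\frac\eta K\Big).$$
We take the following edges:

- the sides of the regular polygons $\Pi_k$ with vertices $a_{k,j}$;
- the segments $[a_{k,j},a_{k+1,j}]$;
- the radial half-lines issuing outward from the points $a_{K,j}$;
- the $m$ diameters $[a_{1,j},a_{1,j+m}]$.

*Step 1: the polygons.* For $\eta$ small, independently of $K$, we have
$$r_k\cos\Big(\frac\eta2-\frac{2\eta}K\Big)\le r_k\cos\frac\eta2+\frac{2\eta^2}K<r_{k+1}\cos\frac\eta2 .$$
So $\Pi_k$ lies strictly inside $\Pi_{k+1}$. The segments joining them run between the two polygons, in disjoint sectors. Thus, apart from the common point of the diameters, edges meet only at their endpoints.

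Let $e=a_{k,j}/r_k$. The two sides of $\Pi_k$ leave $a_{k,j}$ in the directions $\pm\cos(\eta/2)\,e^\perp-\sin(\eta/2)\,e$. The segment toward $a_{k\pm1,j}$ leaves in the direction
$$\pm e-2(-1)^k\eta\,r_{k\pm1}\,e^\perp+O(\eta^2).$$
For $k=1$ or $k=K$, one of these two directions is replaced by $-e$ or $e$, respectively.

In all cases, the four directions are $O(\eta)$-close to an orthogonal cross, and
$$F=-\eta\,e-(-1)^k\lambda\,\eta\,e^\perp+O(\eta^2)\qquad\text{with }2\le\lambda\le8,$$
uniformly in $K$, $k$ and $j$. For $\eta$ small, (3.1) holds with $\gamma=1/10$. By Proposition 3.2 and rotation invariance, we can fix $m$, independently of $K$, so that all the vertices $a_{k,j}$ are admissible.

*Step 2: the diameters.* We move the vertices of $\Pi_1$ slightly, so that no three of the $m$ chords pass through one point. We declare their intersection points to be vertices. At each of them the four directions form a cross.

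Now move each new vertex $a$ by $\varepsilon\xi_a$, keeping the edges straight. The imbalance at $a$ becomes $\varepsilon\ell_a(\xi)+O(\varepsilon^2)$, with $\ell_a$ linear. As a function of $\xi_a$ alone, $\ell_a$ has the matrix
$$-\sum_{i=1}^4\frac{e_i^\perp\otimes e_i^\perp}{l_i},$$
where $e_i$ and $l_i$ are the directions and the lengths of the edges at $a$. This matrix is negative definite, so $\ell_a$ is onto. For a generic $\xi$, therefore, no vector $\ell_a(\xi)$ is parallel to an edge at $a$. By Proposition 3.2, all new vertices are admissible for small $\varepsilon>0$.

Since admissibility is open, these perturbations keep the old vertices admissible, and a last small perturbation makes all vertices rational. The $K$ polygons give the bound on the length. ∎

### 5.2. Proof of Theorem 1.1

Let $\mathcal N$ be given by Lemma 5.1, and let $\mu=(\mathscr H^1\llcorner\mathcal N)\otimes\mathscr L^3$. Then $\mu(\mathrm{Box}_3)\ge K$. For $R$ large, depending on $\mathcal N$,
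$$\mu\big(\overline{\mathrm{Box}}_R\big)\le2\pi R^4\big(\mathscr H^1(\mathcal N\cap\{|x|<3\})+4mR\big)\le10\pi m\,R^5 .$$

Let $\Sigma_j$ be given by Theorem 4.2, with $2R$ in place of $R$. For $j$ large, choose $p_j\in\Sigma_j\cap\mathrm{Box}_3$. Set $r_1=6/c_0$ and $r_2=c_0R/2$. If $R$ is large, then
$$\mathrm{Box}_3\subset B_{r_1}(p_j)\subset B_{r_2}(p_j)\subset\mathrm{Box}_R .$$
For $j$ large, the convergence of the area measures gives
$$\Theta(\Sigma_j,p_j,r_1)\ge\frac K{2r_1^5},\qquad\Theta(\Sigma_j,p_j,r_2)\le11\pi m\,(2/c_0)^5=:\Lambda .$$
The constants $r_1$ and $\Lambda$ do not depend on $K$, which is arbitrary. We conclude by translating $p_j$ to the origin and dilating by $1/r_2$. ∎

### 5.3. Proof of Theorem 1.2

By Proposition 3.2, there is an admissible $\theta$ with $F(\theta)\ne0$. Let $\Sigma=\hat S_\theta$. By Definition 3.1(2), and as in Step 2 of Section 4.4, the dilations $\delta_\lambda\Sigma$ and their area measures converge to $\mathcal N\times\mathbb R^3$. Here $\mathcal N$ is the union of the four half-lines from the origin with directions $e(\theta_i)$.

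Let $a\in\mathbb R^2$ and $\psi\in C_c^\infty(\mathbb H^2)$. Each half-hyperplane is minimal, so only the boundary terms contribute to the first variation of $\mathcal N\times\mathbb R^3$ along $\psi\,(a_1X_1+a_2X_2)$. This first variation equals
$$-\,a\cdot F(\theta)\int_{\mathbb R^3}\psi(0,y,t)\,dy\,dt ,$$
which is nonzero for suitable $a$ and $\psi$. ∎
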